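\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\r{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\W{{\mathcal W}}
\def\d{{\textnormal d}}
\def\i{{\textnormal i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Polynomials in free stable and heavy-tailed random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail of an arbitrary noncommutative polynomial in free random variables with regularly varying tails. When the tail indices are not integers, the tail of the polynomial is again regularly varying, and its index is given by an explicit combinatorial formula. For free stable variables, the reciprocal index of a monomial is the sum of the reciprocal stability indices minus half the number of changes of variable. We also prove that two properties found by Hasebe and Kuznetsov for one free stable variable, a density given by convergent series and a meromorphic Mellin transform, hold for every selfadjoint rational function of free stable variables.
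\end{abstract}

\section{Introduction and main results}

A probability measure on $\r$ is freely strictly stable if the free convolution of any two of its dilations is another of its dilations. Leaving aside the Cauchy laws and point masses, and up to scaling, these are the measures $\nu_{\alpha,\rho}$ with Voiculescu transform
\begin{equation}\label{phi}
\phi_{\alpha,\rho}(z)=-e^{\pi\i\alpha\rho}z^{1-\alpha},\qquad \im z>0,
\end{equation}
where $\alpha\in(0,1)$, $\rho\in[0,1]$ or $\alpha\in(1,2]$, $\rho\in[1-1/\alpha,1/\alpha]$; see \cite{BPB,HK}. A single variable $X$ with this law is understood about as well as its classical counterpart. Hasebe and Kuznetsov \cite{HK} proved that
\begin{equation}\label{mellin}
\e\big[X^s{\bf 1}_{\{X>0\}}\big]=\frac{\sin(\pi\rho s)}{\pi}\,\frac{\Gamma(s)\Gamma(1-s/\alpha)}{\Gamma(2+s-s/\alpha)},\qquad -1<s<\alpha,
\end{equation}
and expanded the density in convergent series at zero and at infinity; further properties are in \cite{HSW}. With several variables the two theories part ways. A function of independent variables can be studied by integrating against a product measure. Freeness offers no such formula, and even the order of magnitude of the tail of $X_1X_2X_1+X_2X_1X_2$ appears to be unknown.

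Earlier results on heavy tails concern sums and products, for which there are scalar transforms. Biane \cite[Appendix]{BPB} computed free multiplicative convolutions of free stable laws. Hazra and Maulik \cite{HM} established the principle of one large jump for free sums. Ko{\l}odziejek and Szpojankowski \cite{KS} found a phase transition in the tails of free multiplicative convolution powers. Free perpetuities are treated in \cite{BKS}, and the integrability of freely infinitely divisible laws in \cite{Kit}. For general polynomials, finite expansions of algebraic type are known under different hypotheses. Shlyakhtenko and Skoufranis \cite{SS} proved that polynomials in free semicircular variables have algebraic Cauchy transforms, and Anderson \cite{And} proved that algebraicity of moment series is preserved in general; see \cite{Kar,CKMYZ} for recent developments. These theorems do not apply to $\nu_{\alpha,\rho}$ with $\alpha<2$, which has infinite variance and, for irrational $\alpha$, a transcendental Cauchy transform.

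The purpose of this paper is to find the tails of all polynomials in free heavy-tailed variables, and to carry the analytic theory of \cite{HK} over to all rational functions of free stable variables. We begin with some definitions.

Random variables are selfadjoint operators affiliated with a von Neumann algebra with a faithful normal tracial state $\tau$. Polynomials may have coefficients in $M_N(\C)$, and $\tau$ also denotes the normalized trace on matrices. For a selfadjoint $T$ we write $\p(T\in B)=\tau({\bf 1}_B(T))$. There is no loss in considering only selfadjoint polynomials, since the singular values of $P$ are described by $\left(\begin{smallmatrix}0&P\\P^*&0\end{smallmatrix}\right)$.

We say that $X$ has {\it tail index} $\beta\in(0,\infty)$ if $\p(|X|>y)$ is regularly varying at infinity with index $-\beta$, and $\p(X>y)/\p(|X|>y)$ converges to some $p\in[0,1]$. We say that $X$ has tail index $\infty$ if its support is infinite and all its moments are finite.

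Let $X_1,\dots,X_n$ have tail indices $\beta_1,\dots,\beta_n$. A {\it letter} is a pair $(i,k)$ with $1\le i\le n$ and $k\ge1$. Its {\it colour} is $i$, its {\it weight} is $k/\beta_i$, and it stands for the operator
$$
X_{i,k}:=X_i^k-m_{i,k},\qquad m_{i,k}:=\begin{cases}\e[X_i^k],& k<\beta_i,\\ 0,& k\ge\beta_i.\end{cases}
$$
A {\it word} $w=((i_1,k_1),\dots,(i_m,k_m))$ is a nonempty sequence of letters in which neighbours have different colours. We put $X_w:=X_{i_1,k_1}\cdots X_{i_m,k_m}$. Every noncommutative polynomial has a unique formal expansion
\begin{equation}\label{expansion}
P=c_0+\sum_w c_w\otimes X_w,\qquad c_0,\,c_w\in M_N(\C).
\end{equation}
It is selfadjoint if $c_0=c_0^*$ and reversing $w$ changes $c_w$ into $c_w^*$. For a word whose letters have weights $h_1,\dots,h_m$ we define
\begin{equation}\label{gamma}
\gamma(w):=\begin{cases}\frac12+\sum_{j=1}^m\left(h_j-\frac12\right)_+,&\text{if }\max_j h_j>\frac12,\\[2pt] \max_j h_j,&\text{otherwise,}\end{cases}
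\end{equation}
and we set $\gamma(P):=\max\{\gamma(w):c_w\ne0\}$ for nonconstant $P$. If $\gamma(P)=0$, then $P$ involves only variables with all moments finite.

We can now state the main result. All proofs are given in Section \ref{proofs}.

\begin{theorem}\label{thm_tail}
Let $X_1,\dots,X_n$ be free, with tail indices $\beta_i\in(0,\infty]$, and let $P$ be a selfadjoint polynomial in these variables with $\gamma:=\gamma(P)>0$.
\begin{itemize}
\item[(i)] If no $\beta_i$ is an integer, then $\p(|P|>y)$ is regularly varying with index $-1/\gamma$.
\item[(ii)] If in addition $\p(|X_i|>y)\sim \ell_iy^{-\beta_i}$ with $\ell_i>0$ whenever $\beta_i<\infty$, then
$$
\lim_{y\to\infty}y^{1/\gamma}\,\p(\pm P>y)=C_\pm,\qquad 0<C_++C_-<\infty .
$$
The constants $C_\pm$ depend on the law of $X_i$ only through $\beta_i$, $\ell_i$, the tail balance $p_i$, and the moments of integer order less than $\beta_i$.
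\item[(iii)] For arbitrary tail indices, $\log\p(|P|>y)\sim-\gamma^{-1}\log y$ as $y\to\infty$.
\end{itemize}
\end{theorem}

In particular, the leading terms of \eqref{expansion} never cancel, whatever the coefficients. Part (ii) applies to all the laws $\nu_{\alpha,\rho}$, the semicircle law having tail index $\infty$. When every index is less than $2$, the answer can be read off from the monomials.

\begin{corollary}\label{cor_stable}
Let $X_1,\dots,X_n$ be free with laws $\nu_{\alpha_i,\rho_i}$, where $\alpha_i<2$. For a nonconstant selfadjoint polynomial $P$ put
\begin{equation}\label{gamma_stable}
\gamma=\max\Big(\frac1{\alpha_{i_1}}+\dots+\frac1{\alpha_{i_L}}-\frac12\,\#\{l:\ i_l\ne i_{l+1}\}\Big),
\end{equation}
where the maximum is over the monomials $X_{i_1}\cdots X_{i_L}$, $L\geq 1$, occurring in $P$. Then $y^{1/\gamma}\p(\pm P>y)\to C_\pm$ with $0<C_++C_-<\infty$. For $s>0$ we have $\e[|P|^s]<\infty$ if and only if $s<1/\gamma$.
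\end{corollary}

For example,
\begin{align*}
\gamma\big(\i(X_1X_2-X_2X_1)\big)&=1/\alpha_1+1/\alpha_2-1/2,\\
\gamma\big(X_1X_2X_1\big)&=2/\alpha_1+1/\alpha_2-1,\\
\gamma\big(X_1^2X_2+X_2X_1^2\big)&=2/\alpha_1+1/\alpha_2-1/2.
\end{align*}
For independent classical stable variables $Y_1,Y_2$, the last two polynomials are multiples of $Y_1^2Y_2$, whose exponent is $\max(2/\alpha_1,1/\alpha_2)$. Thus the classical exponents combine by taking a maximum and the free ones by addition. The free tail can be either heavier or lighter than the classical one.

\begin{remark}
Let $X,Y\ge0$ be free with tail indices $a$ and $b$. Apply Theorem \ref{thm_tail} to $P=AYA$ with $A=X^{1/2}$. This gives $\gamma=1/a+1/b-1$ when $a,b<1$, and $\gamma=\max(1/a,1/b)$ when $a>1$ or $b>1$. These are the two regimes seen in \cite{BPB,KS}.
\end{remark}

The second main result describes the whole distribution. By a {\it rational function} of $X_1,\dots,X_n$ we mean a matrix whose entries are obtained from the $X_i$ and from scalars by finitely many additions, multiplications and inversions in the algebra of affiliated operators. Any operator with trivial kernel may be inverted.

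\begin{theorem}\label{thm_series}
Let $X_1,\dots,X_n$ be free with laws $\nu_{\alpha_i,\rho_i}$, put $\K:={\mathbb Q}(\alpha_1,\dots,\alpha_n)$, and let $T$ be a selfadjoint rational function of these variables. The law of $T$ consists of finitely many atoms and a density $\psi$ which is real-analytic outside a finite set. Its support is a finite union of intervals and points. Moreover, each of the functions
$$
x\mapsto\psi(x_0\pm x)\quad(x_0\in\r),\qquad x\mapsto\psi(\pm1/x)
$$
either vanishes for all small $x>0$, or is equal for all small $x>0$ to
\begin{equation}\label{series}
x^{r_0}F(x^{r_1},\dots,x^{r_l}).
\end{equation}
Here $F$ is a convergent power series with $F(0)\ne0$, the exponents $r_0,\dots,r_l$ belong to $\K$, and $r_1,\dots,r_l>0$.
\end{theorem}

\begin{corollary}\label{cor_mellin}
In the setting of Theorem \ref{thm_series}, the Mellin transform $\e[T^s{\bf 1}_{\{T>0\}}]$ converges in a strip around the imaginary axis and extends to a meromorphic function on $\C$. All its poles are simple and lie in $\K$. If $T=P$ is a polynomial with $\gamma=\gamma(P)>0$, then
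$$
\psi(\pm x)=\big(C_\pm/\gamma+o(1)\big)\,x^{-1-1/\gamma},\qquad x\to+\infty .
$$
\end{corollary}

Both statements fail in the classical case. If $Y_1$ and $Y_2$ are independent symmetric stable variables with the same index $\alpha<2$, then $\e[|Y_1Y_2|^s]$ has a double pole at $s=\alpha$, and the tail of $Y_1Y_2$ contains a logarithm. No rational function of free variables with laws $\nu_{\alpha_i,\rho_i}$ produces one.

Biane \cite{BPB} showed that each $\nu_{\alpha,\rho}$ is unimodal. For polynomials we obtain the following substitute.

\begin{corollary}\label{cor_uniform}
Let $P$ be a selfadjoint polynomial in free variables with laws $\nu_{\alpha_i,\rho_i}$. The number of atoms of its law, and the number of intervals of monotonicity of its density, are bounded in terms of $n$, $N$ and the degree of $P$ alone.
\end{corollary}

Theorem \ref{thm_series} comes from a general principle. A {\it structure} on the real field is a family of subsets of the spaces $\r^m$ which contains the semialgebraic sets and is closed under Boolean operations, Cartesian products and coordinate projections. Its members are called {\it definable}, and a map is definable if its graph is. We identify $\C$ with $\r^2$ and write $G_T(z)=\tau((z-T)^{-1})$ for $\im z>0$.

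\begin{theorem}\label{thm_def}
Let $X_1,\dots,X_n$ be free, possibly unbounded, and suppose that $G_{X_1},\dots,G_{X_n}$ are definable in some structure on the real field. Then $G_T$ is definable in the same structure for every selfadjoint rational function $T$ of $X_1,\dots,X_n$.
\end{theorem}

For the structure of semialgebraic sets, this is a version of Anderson's theorem \cite{And} for unbounded variables and rational functions. Theorem \ref{thm_series} uses Miller's structure with real powers \cite{Mil}.

\begin{remark}
Three questions are not settled here. We give no closed formula for $C_\pm$. For integer tail indices we obtain only the exponent. For rational functions that are not polynomials, we do not compute the exponents in \eqref{series}.
\end{remark}

\section{Proofs}\label{proofs}

We write $\|\cdot\|$ for the operator norm, $\|a\|_2=\tau(a^*a)^{1/2}$, and $\rk(T)$ for the trace of the support projection of $T$. The rank is subadditive and does not increase under multiplication by other operators. We use the standard inequalities
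\begin{align}
|\p(S>y)-\p(T>y)|&\le\rk(S-T),\label{rank}\\
\p(|S+T|>y+z)&\le\p(|S|>y)+\p(|T|>z),\label{triangle}
\end{align}
the first of which is for selfadjoint $S$ and $T$; see \cite{BV,FK}.

The proof of Theorem \ref{thm_tail} has two parts. Truncation and the method of moments, used for free infinitely divisible laws in \cite{BG}, show that the tail has scaling limits of power form. A separate argument shows that these limits are not zero.

\begin{lemma}\label{lem_moments}
Let $a_1,\dots,a_L$ be bounded operators, each belonging to one of $n$ free algebras, whose number we call its colour. Then
\begin{equation}\label{moment_formula}
\tau(a_1\cdots a_L)=\sum_\pi n_\pi\prod_{B\in\pi}\tau\Big(\prod_{l\in B}a_l\Big),
\end{equation}
where $\pi$ runs over the noncrossing partitions with monochromatic blocks. The integers $n_\pi$ depend only on the colours, and $\sum_\pi|n_\pi|\le64^L$. If $a_1,\dots,a_L$ is a concatenation of $q$ sequences, in each of which neighbours have different colours, then every such $\pi$ satisfies
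\begin{equation}\label{count}
\sum_{B\in\pi}(|B|-2)\le q-2 .
\end{equation}
\end{lemma}

\begin{proof}
Expand the moment in free cumulants, discard the mixed ones, and expand the others in moments by M\"obius inversion \cite{NS}. There are at most $4^L$ noncrossing partitions, and the M\"obius function is bounded by $4^L$. This gives \eqref{moment_formula}.

The Kreweras complement of $\pi$ has $L+1-|\pi|$ blocks. Its singletons correspond to the cyclically adjacent pairs $(l,l+1)$ that lie in one block of $\pi$, so there are at most $q$ of them. Hence $L\ge2(L+1-|\pi|)-q$, which is \eqref{count}.
\end{proof}

The next lemma is a variant of the Haagerup-type inequalities for free products \cite{RX,JPX}, in which small nonzero means are allowed.

\begin{lemma}\label{lem_norm}
Let $K\ge1$. Suppose that $b_1,\dots,b_m$ belong to free algebras, that neighbours have different colours, and that $\|b_l\|\le K$, $\|b_l\|_2\le1$ and $|\tau(b_l)|\le1/K$ for all $l$. Then $\|b_1\cdots b_m\|\le64^mK$.
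\end{lemma}

\begin{proof}
By H\"older's inequality, the trace of a product of $r\ge2$ of the $b_l$ and $b_l^*$ is at most $K^{r-2}$ in modulus. For $r=1$ this bound is a hypothesis. Put $b=b_1\cdots b_m$. For even $q$, Lemma \ref{lem_moments} gives $\tau((bb^*)^{q/2})\le64^{qm}K^{q-2}$. Take $q$-th roots and let $q\to\infty$.
\end{proof}

We now fix $P$ as in Theorem \ref{thm_tail}. Until the proof of part (iii) we assume that no $\beta_i$ is an integer. A bounded summand does not affect the conclusions, so we take $c_0=0$. Let $\W=\{w:c_w\ne0\}$, let $d$ be the largest exponent $k$ among the letters of these words, and fix $\eta>0$ with $d\eta<\min(\gamma,1/2)$. All asymptotic statements below refer to a parameter $t\to0^+$.

If $\beta_i<\infty$, choose $Q_i=Q_i(t)$, regularly varying at zero with index $-1/\beta_i$, such that $\p(|X_i|>Q_i)\sim t$. Let $\Pi_i$ be the measure on $\r\setminus\{0\}$ given by
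$$
\Pi_i((y,\infty))=p_iy^{-\beta_i},\qquad \Pi_i((-\infty,-y))=(1-p_i)y^{-\beta_i},\qquad y>0 .
$$
If $\beta_i=\infty$, put $Q_i=t^{-\eta}$ and $\Pi_i=0$. For fixed $R\ge1$ let
$$
\tilde X_i:=X_i{\bf 1}_{\{|X_i|\le RQ_i\}},\qquad \tilde X_{i,k}:=\tilde X_i^k-m_{i,k},
$$
and define $\tilde X_w$ and $\tilde P$ accordingly. We have $t^{-1}\p(|X_i|>RQ_i)\to\Pi_i(\{|y|>R\})$. Replacing one letter at a time, we obtain for small $t$
\begin{equation}\label{rank_error}
\rk(X_w-\tilde X_w)\le\varepsilon_Rt\quad(w\in\W),\qquad\rk(P-\tilde P)\le\varepsilon_Rt,
\end{equation}
where $\varepsilon_R\to0$ as $R\to\infty$. Karamata's theorem \cite[Sections 1.5 and 1.6]{BGT} gives, for every integer $k\ge1$,
\begin{equation}\label{karamata}
\frac{\e[\tilde X_i^k]-m_{i,k}}{tQ_i^k}\longrightarrow
\begin{cases}\ \ \int_{|y|\le R}y^k\,\Pi_i(\d y),&k>\beta_i,\\[2pt] -\int_{|y|>R}y^k\,\Pi_i(\d y),&k<\beta_i.\end{cases}
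\end{equation}
For $\beta_i=\infty$ this follows from Markov's inequality.

Call a letter {\it heavy} if its weight exceeds $1/2$, and {\it light} otherwise. Put
$$
\sigma_{i,k}:=\begin{cases}\sqrt t\,Q_i^k,&(i,k)\text{ heavy},\\1,&(i,k)\text{ light},\end{cases}
\qquad\qquad b_{i,k}:=\tilde X_{i,k}/\sigma_{i,k}.
$$
For a heavy letter $\sigma_{i,k}\to\infty$, and for a light letter with $k\le d$ we have $\sqrt t\,Q_i^k\to0$. By \eqref{karamata}, applied with $k$ and with $2k$,
\begin{equation}\label{letter_bounds}
\|b_{i,k}\|=O(Q_i^k/\sigma_{i,k}),\qquad\|b_{i,k}\|_2=O(1),\qquad\tau(b_{i,k})=O(tQ_i^k/\sigma_{i,k}).
\end{equation}
For $w\in\W$ let $b_w$ and $\sigma_w$ be the products of the $b_{i,k}$ and of the $\sigma_{i,k}$ along $w$, and set
$$
K_w:=\max_{(i,k)\in w}Q_i^k/\sigma_{i,k},\qquad s_w:=K_w\sigma_w,\qquad s=s(t):=\max_{w\in\W}s_w .
$$
For small $t$ we have $1\le K_w\le t^{-1/2}$, with equality on the right if $w$ contains a heavy letter. In particular $tK_w\le1/K_w$, so \eqref{letter_bounds} and Lemma \ref{lem_norm} give
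\begin{equation}\label{norm_bound}
\|\tilde X_w\|=O(s_w).
\end{equation}
By \eqref{gamma} and the choice of $\eta$, the function $s$ is regularly varying with index $-\gamma$. The ratio $s_w/s$ is slowly varying if $\gamma(w)=\gamma$, and tends to zero like a positive power of $t$ otherwise.

We call a sequence $t_\nu\to0$ {\it good} if, along it, the ratios $s_w/s$ and $Q_i^k/s$ converge for all $w\in\W$ and all letters $(i,k)$ of $w$. For small $t$ these ratios lie in $[0,1]$, so every sequence tending to zero has a good subsequence. Each ratio is slowly varying or tends to zero. Hence if $(t_\nu)$ is good and $\lambda>0$, then $(\lambda t_\nu)$ is good, with the same limits.

\begin{lemma}\label{lem_conv}
Fix $R$ and an integer $q>1/\gamma$. Along a good sequence, $t^{-1}\tau\big((\tilde P/s)^q\big)$ converges. The limit is determined by $R$, $q$, the coefficients $c_w$, the limits of the above ratios, the measures $\Pi_i$, and the covariances of the light letters.
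\end{lemma}

\begin{proof}
No letter has weight $1/2$, so $\gamma\neq1/2$.

{\it Suppose first that $\gamma>1/2$.} Then $\tilde X_w/s=\theta_w\sqrt t\,b_w$, where $\theta_w=\sigma_w/(\sqrt t\,s)$. The number $\theta_w$ equals $s_w/s$ if $w$ contains a heavy letter, and tends to zero otherwise. So it is enough to show that $t^{q/2-1}\tau(b_{w_1}\cdots b_{w_q})$ converges for all $w_1,\dots,w_q\in\W$. By Lemma \ref{lem_moments}, this reduces to the convergence of
$$
t^{(r-2)/2}\,\tau(b_{i,k_1}\cdots b_{i,k_r})
$$
for letters of one colour, because the power of $t$ left over in each term of \eqref{moment_formula} has a nonnegative exponent. There are five cases.
\begin{itemize}
\item For $r=1$ the limit is given by \eqref{karamata} if the letter is heavy, and is zero if it is light.
\item Let $r\ge2$ and let all letters be heavy. Since $m_{i,k}/\sigma_{i,k}\to0$, H\"older's inequality and \eqref{letter_bounds} allow us to drop the constants $m_{i,k}$. What remains is $\e[\tilde X_i^k]/(tQ_i^k)$ with $k=k_1+\dots+k_r>\beta_i$, which converges by \eqref{karamata}.
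\item For $r=2$ and two light letters, the limit is their covariance.
\item For $r=2$ and one letter of each kind, the limit is zero. Indeed, the light factor converges in $L^2$, while the heavy factor is bounded in $L^2$ and tends to zero in probability.
\item For $r\ge3$ and at least one light letter, the limit is zero. Bound two other factors in $L^2$ and the rest in norm; the light factor has norm $o(t^{-1/2})$.
\end{itemize}

{\it Suppose now that $\gamma<1/2$.} All letters of $P$ are light, $s$ is the largest of their $Q_i^k$, and $q\ge3$. We have $\kappa:=ts^2\to0$ and $ts^q\to\infty$. We must study $\tau(b_{w_1}\cdots b_{w_q})/(ts^q)$. By \eqref{karamata},
\begin{equation}\label{crude}
\e[\tilde X_i^k]=O(1+tQ_i^k)\qquad\text{for every }k\geq 1 .
\end{equation}
Thus a block $B$ in \eqref{moment_formula} contributes $O(1+\kappa s^{|B|-2})$ if $|B|\ge2$. By \eqref{letter_bounds} it contributes $O(\kappa s^{-1})$ if $|B|=1$. Multiplying out these bounds, we get a sum of terms
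$$
\kappa^{|J|}\,s^{\sum_{B\in J}(|B|-2)},
$$
where $J$ is a set of blocks containing all singletons. By \eqref{count}, the exponent of $s$ is at most $q-2$. The term with $J=\emptyset$ equals $1$. Hence each term is $o(ts^q)=o(\kappa s^{q-2})$, unless $J$ consists of one block of size $q$ and all other blocks are pairs.

For a partition of this last kind, the pairs converge to covariances. Let the large block consist of $(i,k_1),\dots,(i,k_q)$, and put $k=k_1+\dots+k_q$. By \eqref{crude}, its contribution is $\e[\tilde X_i^k]+O(1+ts^{q-1})$. After division by $ts^q$, this tends to zero if $k<\beta_i$, and to
$$
\prod_{l=1}^q\lim\frac{Q_i^{k_l}}{s}\;\int_{|y|\le R}y^k\,\Pi_i(\d y)
$$
if $k>\beta_i$.
\end{proof}

The next lemma rules out cancellation. A lower bound for $\tilde P$ would not be enough, since it could be lost in the error \eqref{rank_error}. Instead we use polarization, as in the theory of decoupling \cite{dlPG}. We build a bounded operator out of finitely many copies of the untruncated polynomial, by rearranging the values of the $X_i$.

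\begin{lemma}\label{lem_lower}
For every good sequence there is $c>0$ such that $\p(|P|>cs)\ge ct$ eventually along the sequence.
\end{lemma}

\begin{proof}
Let $\W_0$ be the set of $w\in\W$ with $\lim s_w/s>0$. It is not empty. Put $P_0=\sum_{w\in\W_0}c_w\otimes X_w$. By \eqref{rank_error} and \eqref{norm_bound}, and since $R$ is arbitrary, $\p(|P-P_0|>ys)=o(t)$ for every $y>0$. In view of \eqref{triangle}, it suffices to prove the lemma for $P_0$.

Choose a word $w=((i_1,k_1),\dots,(i_m,k_m))\in\W_0$ of maximal length, and {\it mark} some of the positions $1,\dots,m$ as follows. If $w$ has heavy letters, mark their positions. Otherwise mark one position $j$ with $\lim Q_{i_j}^{k_j}/s>0$. In both cases $\beta_{i_j}<\infty$ at the marked positions. Put $N_{j,k}=\sqrt t\,Q_{i_j}^k$ if $j$ is marked, and $N_{j,k}=1$ if not. Then, for some $c_1>0$,
\begin{equation}\label{N_product}
\prod_{j=1}^mN_{j,k_j}\ge c_1\sqrt t\,s .
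\end{equation}

{\it Step 1: the rearrangements.} The law of a polynomial in free variables depends only on their individual laws. We may therefore assume that $X_i=f_i(U_i)$, where $U_1,\dots,U_n$ are free and uniform on $(0,1)$ and each $f_i$ is monotone. If $\beta_i<\infty$, we take $f_i$ nonincreasing when $p_i>0$ and nondecreasing when $p_i=0$. Then
\begin{equation}\label{quantile}
f_i(vt)/Q_i(t)\to g_i(v):=u_i\,v^{-1/\beta_i}
\end{equation}
locally uniformly in $v>0$, for some constant $u_i\ne0$.

To each position $j$ we attach $d+1$ disjoint intervals $I_{j,0},\dots,I_{j,d}$ of equal length. For a marked position,
$$
I_{j,r}=\big((j(d+1)+r)t,\ (j(d+1)+r+1)t\big).
$$
For an unmarked position, we take intervals which do not depend on $t$, lie in a compact subset of $(0,1)$, and have pairwise disjoint images under $f_{i_j}$. This is possible because the support of $X_{i_j}$ is infinite. After shrinking the latter intervals, we may assume that all the $I_{j,r}$ are disjoint for small $t$.

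Let $T_j$ be the map of $(0,1)$ which permutes $I_{j,0},\dots,I_{j,d}$ cyclically by translations and fixes all other points. Define
$$
\Delta_{j,k}:=\big(f_{i_j}^k\circ T_j-f_{i_j}^k\big)(U_{i_j}),\qquad 1\le k\le d .
$$
These operators are bounded and have trace zero. In both the marked and the unmarked case,
\begin{equation}\label{Delta_bounds}
\|\Delta_{j,k}\|=O(Q_{i_j}^k),\qquad\|\Delta_{j,k}\|_2=O(\sigma_{i_j,k}).
\end{equation}

We claim that the smallest eigenvalue of the Gram matrix of $(\Delta_{j,k}/N_{j,k})_{1\le k\le d}$ stays away from zero. For unmarked $j$ this matrix does not depend on $t$. If $\sum_ka_k\Delta_{j,k}=0$, then the polynomial $\sum_{k=1}^da_kx^k$ takes the same value at the $d+1$ distinct values of $f_{i_j}$ along an orbit of $T_j$, so all $a_k$ vanish. For marked $j$, the matrix converges by \eqref{quantile} to the analogous matrix built from $g_{i_j}$. Since $g_{i_j}$ is injective, the same argument shows that the limit is nonsingular.

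{\it Step 2: the mixed difference.} For $\epsilon\in\{0,1\}^m$, let $X_i^\epsilon$ be obtained by composing $f_i$ with all those $T_j$ for which $i_j=i$ and $\epsilon_j=1$. The variables $X_1^\epsilon,\dots,X_n^\epsilon$ are free and have the same laws as $X_1,\dots,X_n$. Put
$$
D:=\sum_{\epsilon\in\{0,1\}^m}(-1)^{m-\epsilon_1-\dots-\epsilon_m}P_0(X^\epsilon).
$$
By \eqref{triangle},
\begin{equation}\label{D_vs_P}
\p(|D|>2^my)\le2^m\,\p(|P_0|>y).
\end{equation}
The maps $T_j$ move disjoint sets, so each letter is affine in $\epsilon$:
$$
X^\epsilon_{i,k}=X_{i,k}+\sum_{j:\,i_j=i}\epsilon_j\Delta_{j,k}.
$$
No word of $\W_0$ is longer than $m$. Hence $P_0(X^\epsilon)$ is a polynomial in $\epsilon$ of degree at most $m$, and $D$ is its coefficient of $\epsilon_1\cdots\epsilon_m$. That is, $D=\sum_\theta D_\theta$, where $\theta$ runs over the permutations of $\{1,\dots,m\}$ and
$$
D_\theta=\sum_{w'}c_{w'}\otimes\Delta_{\theta(1),k'_1}\cdots\Delta_{\theta(m),k'_m}.
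$$
The last sum is over the words $w'\in\W_0$ of the form $((i_{\theta(1)},k'_1),\dots,(i_{\theta(m)},k'_m))$.

{\it Step 3: the size of $D$.} By \eqref{Delta_bounds} and Lemma \ref{lem_norm}, the term indexed by $w'$ has norm $O(s_{w'})$. It also has rank $O(t)$, because it contains a factor coming from a marked position. So there is a constant $A$ such that
\begin{equation}\label{D_upper}
\|D\|\le As,\qquad\rk(D)\le At .
\end{equation}
By freeness, two alternating products of centred elements are orthogonal if their colour sequences differ. If these agree, their inner product is the product of the inner products of the factors. Two operators $\Delta_{j,k}$ and $\Delta_{j',k'}$ of the same colour are orthogonal when $j\ne j'$, as their supports are disjoint. Therefore the $D_\theta$ are mutually orthogonal. After normalization, the Gram matrix of the products appearing in $D_{\rm id}$ is a principal submatrix of the tensor product of the matrices from Step 1. Together with \eqref{N_product}, this gives constants $c_2,c_3>0$ such that
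\begin{equation}\label{D_lower}
\|D\|_2^2\ge\|D_{\rm id}\|_2^2\ge c_2\|c_w\|_2^2\prod_{j=1}^mN_{j,k_j}^2\ge c_3\,ts^2 .
\end{equation}
On the other hand, for every $y>0$,
\begin{equation}\label{PZ}
\|D\|_2^2\le y^2\rk(D)+\|D\|^2\,\p(|D|>y).
\end{equation}
Take $y=s\sqrt{c_3/(2A)}$. Then $\p(|D|>y)\ge c_3t/(2A^2)$, and \eqref{D_vs_P} completes the proof.
\end{proof}

\vspace{0.25cm}
\noindent
{\bf Proof of Theorem \ref{thm_tail}:}
Fix a good sequence $(t_\nu)$ and an even integer $q_0>1/\gamma$. For a positive integer $R$, let $\mu_t^R$ be $t^{-1}$ times the law of $\tilde P/s$. By \eqref{norm_bound}, these measures are carried by a bounded interval independent of $t$. By Lemma \ref{lem_conv}, the measures $y^{q_0}\mu^R_t(\d y)$ converge weakly along $(\lambda t_\nu)$, and the limit does not depend on $\lambda>0$. Hence there is a countable set $E$ such that, for every $R$ and every positive $y\notin E$, the numbers $t^{-1}\p(\tilde P>ys)$ converge along $(\lambda t_\nu)$ to a finite limit independent of $\lambda$.

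By \eqref{rank} and \eqref{rank_error}, these numbers differ from $t^{-1}\p(P>ys)$ by at most $\varepsilon_R$. Letting $R\to\infty$, we find a finite function $\Phi$ such that
$$
(\lambda t_\nu)^{-1}\,\p\big(P>y\,s(\lambda t_\nu)\big)\to\Phi(y),\qquad\lambda>0,\quad y\in(0,\infty)\setminus E .
$$
Let $y,y'\notin E$ and $\lambda>(y/y')^{1/\gamma}$. Since $s(\lambda t)\sim\lambda^{-\gamma}s(t)$, we have $ys(\lambda t)<y's(t)$ for small $t$, and so $\lambda\Phi(y)\ge\Phi(y')$. Letting $\lambda$ decrease to $(y/y')^{1/\gamma}$, and then exchanging $y$ and $y'$, we see that $y^{1/\gamma}\Phi(y)$ is constant. The same argument applies to $-P$. By monotonicity,
\begin{equation}\label{scaling_limit}
t_\nu^{-1}\,\p\big(\pm P>y\,s(t_\nu)\big)\to A_\pm\,y^{-1/\gamma}
\end{equation}
locally uniformly in $y>0$, for some constants $A_\pm\ge0$. Lemma \ref{lem_lower} shows that $A_++A_->0$.

To prove (i), let $y_\nu\to\infty$. By \cite[Theorem 1.5.12]{BGT} there are $t_\nu\to0$ with $s(t_\nu)\sim y_\nu$. Along any good subsequence, \eqref{scaling_limit} gives
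$$
\p(|P|>\lambda y_\nu)/\p(|P|>y_\nu)\to\lambda^{-1/\gamma},\qquad\lambda>0 .
$$
Every subsequence contains a good one, so this convergence holds along the whole sequence.

For (ii), take $Q_i=(\ell_i/t)^{1/\beta_i}$ when $\beta_i<\infty$. Then $s(t)$ is asymptotic to a constant multiple of $t^{-\gamma}$, and all sequences are good, with the same limits. Thus \eqref{scaling_limit} holds as $t\to0^+$. The coefficients $c_w$ and the covariances of the light letters involve only moments of $X_i$ of order less than $\beta_i$. The assertion about $C_\pm$ therefore follows from Lemma \ref{lem_conv}.

For (iii), we allow integer indices and keep all definitions. Relation \eqref{karamata} now omits the case $k=\beta_i$, in which $\e[|\tilde X_i|^k]$ and $tQ_i^k$ are both slowly varying. Hence \eqref{letter_bounds}, \eqref{Delta_bounds} and the inequality $K_w\le t^{-1/2}$ remain true up to factors $t^{-o(1)}$. Lemma \ref{lem_norm} then gives $\|\tilde X_w\|\le t^{-o(1)}s_w$. Since $s=t^{-\gamma+o(1)}$, it follows from \eqref{rank_error} that
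$$
\p(|P|>y)\le y^{-1/\gamma+o(1)}.
$$
Let $P_0$ be the sum of the terms of $P$ with $\gamma(w)=\gamma$. In the same way, $\p(|P-P_0|>y)\le y^{-1/\gamma'}$ for some $\gamma'\in(0,\gamma)$ and all large $y$.

Construct $D$ from this $P_0$ as in the proof of Lemma \ref{lem_lower}; if the chosen word has no heavy letter, mark a position of largest weight. In place of \eqref{D_upper} and \eqref{D_lower} we obtain
$$
\|D\|\le t^{-\gamma-o(1)},\qquad\rk(D)=O(t),\qquad\|D\|_2^2\ge t^{1-2\gamma+o(1)}.
$$
By \eqref{PZ}, $\p(|D|>t^{-\gamma+\varepsilon})\ge t^{1+o(1)}$ for every $\varepsilon>0$. Now \eqref{D_vs_P} gives $\p(|P_0|>y)\ge y^{-1/\gamma-o(1)}$, and by \eqref{triangle} the same bound holds for $P$.
\qed

\vspace{0.25cm}
\noindent
{\bf Proof of Corollary \ref{cor_stable}:}
Let $X$ have law $\nu_{\alpha,\rho}$ with $\alpha<2$. The series and the duality law in \cite{HK} give
$$
y^\alpha\p(X>y)\to\frac{\sin(\pi\alpha\rho)}{\pi\alpha},\qquad y^\alpha\p(X<-y)\to\frac{\sin(\pi\alpha(1-\rho))}{\pi\alpha}.
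$$
These limits are not both zero, so $X$ has tail index $\alpha$. If $\alpha>1$, then \eqref{mellin} with $s=1$, used for $\rho$ and for $1-\rho$, shows that $\e[X]=0$. Thus all $m_{i,k}$ vanish, all letters are heavy, and \eqref{gamma} reduces to \eqref{gamma_stable}. It remains to apply Theorem \ref{thm_tail}(ii).
\qed

\vspace{0.25cm}
We turn to the second group of results. A set is definable in a structure whenever it is described by a first-order formula in terms of definable sets and real constants. In particular, definable functions have definable derivatives and definable pointwise limits; see \cite{vdD}.

For $b\in M_N(\C)$ we write $\im b=(b-b^*)/(2\i)$, and we put ${\mathbb H}=\{b:\im b>0\}$. For a selfadjoint $N\times N$ matrix $H$ of operators, let
$$
{\mathcal G}_H(b)=({\rm id}\otimes\tau)\big((b-H)^{-1}\big),\qquad h_H(b)={\mathcal G}_H(b)^{-1}-b,\qquad b\in{\mathbb H}.
$$
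We need the following theorem of Belinschi, Mai and Speicher \cite{BMS}: {\it if $H_1$ and $H_2$ are bounded, selfadjoint and free over $M_N(\C)$, then for each $b\in{\mathbb H}$ the equation
\begin{equation}\label{subordination}
\omega=b+h_{H_2}\big(b+h_{H_1}(\omega)\big)
\end{equation}
has exactly one solution $\omega\in{\mathbb H}$, and ${\mathcal G}_{H_1+H_2}(b)={\mathcal G}_{H_1}(\omega)$.}

\vspace{0.25cm}
\noindent
{\bf Proof of Theorem \ref{thm_def}:}
We first show that ${\mathcal G}_H$ is definable when $H=A_0+\sum_iA_i\otimes X_i$ with Hermitian matrices $A_i$. For $\delta>0$, put $X_i^\delta=X_i(1+\delta X_i^2)^{-1}$. Each entry of
$$
\Big(b-\frac{x}{1+\delta x^2}A_i\Big)^{-1}
$$
is a rational function of $x$, of degree at most $2N$, with no poles on $\r\cup\{\infty\}$. It therefore has the form $e_0+\sum_{j,k\le2N}e_{j,k}(z_j-x)^{-k}$ with nonreal $z_j$. The validity of this identity for all real $x$ is a first-order condition on $b$, $\delta$, $A_i$, $e_0$, $e_{j,k}$ and $z_j$. The integral of the entry against the law of $X_i$ equals
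$$
e_0+\sum_{j,k}e_{j,k}\frac{(-1)^{k-1}}{(k-1)!}\,G_{X_i}^{(k-1)}(z_j),
$$
where $G_{X_i}(\bar z)=\overline{G_{X_i}(z)}$. Hence ${\mathcal G}_{A_i\otimes X_i^\delta}(b)$ is a definable function of $(b,\delta,A_i)$.

The operators $A_i\otimes X_i^\delta$ are bounded and free over $M_N(\C)$. Because the solution of \eqref{subordination} is unique, that equation describes ${\mathcal G}_{H_1+H_2}$ by a first-order formula in ${\mathcal G}_{H_1}$ and ${\mathcal G}_{H_2}$. By induction on $n$, the transform of $H^\delta=A_0+\sum_iA_i\otimes X_i^\delta$ is definable in $(b,\delta,A_0,\dots,A_n)$. As $\delta\to0$ we have $H^\delta\to H$ in measure, and the resolvents at $b$ are uniformly bounded. Thus ${\mathcal G}_{H^\delta}(b)\to{\mathcal G}_H(b)$, and ${\mathcal G}_H$ is definable, jointly in $b$ and the coefficients.

Next we use the standard linearization (see \cite{HMS}). Every rational function has the form $uL^{-1}v$, where $u$ and $v$ are scalar matrices and $L$ is a square matrix with entries affine in $X_1,\dots,X_n$, invertible over the affiliated operators. Indeed, $X_i$ is an entry of the inverse of $\left(\begin{smallmatrix}1&-X_i\\0&1\end{smallmatrix}\right)$, while sums, products and inverses are represented by
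$$
\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix},\qquad\begin{pmatrix}L_1&-v_1u_2\\0&L_2\end{pmatrix},\qquad\begin{pmatrix}0&u\\v&L\end{pmatrix}.
$$
If $T=uL^{-1}v$ is selfadjoint, then $T=W^*\hat L^{-1}W$ with
$$
\hat L=\begin{pmatrix}0&L^*\\L&0\end{pmatrix},\qquad W=\frac1{\sqrt2}\begin{pmatrix}u^*\\v\end{pmatrix}.
$$
Let $H=\left(\begin{smallmatrix}0&W^*\\W&-\hat L\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}z&0\\0&\i\varepsilon\end{smallmatrix}\right)$, where $\im z>0$ and $\varepsilon>0$. The upper left block of $(b-H)^{-1}$ is
$$
\big(z-W^*(\i\varepsilon+\hat L)^{-1}W\big)^{-1}.
$$
Its norm is at most $1/\im z$. Since $\hat L$ has trivial kernel, it converges in measure to $(z-T)^{-1}$ as $\varepsilon\to0$. So $G_T(z)$ is the limit of the normalized trace of the upper left block of ${\mathcal G}_H(b)$, and $G_T$ is definable.
\qed

\vspace{0.25cm}
\noindent
{\bf Proof of Theorem \ref{thm_series}:}
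Let $\r_{\rm an}^{\K}$ be the structure generated by the restrictions of real-analytic functions to compact cubes and by the functions $x\mapsto x^r$, $x>0$, with $r\in\K$. We use the following result of Miller \cite[Proposition 4.5]{Mil} (see also \cite[Section 5.1]{DM}): {\it the structure $\r_{\rm an}^{\K}$ is o-minimal, that is, its definable subsets of $\r$ are finite unions of points and intervals; and every definable function $(0,1)\to\r$ either vanishes near zero or has the form \eqref{series} near zero.}

On the upper half-plane $\arg\zeta$ is bounded, so the function $\phi_{\alpha_i,\rho_i}$ in \eqref{phi} is definable in $\r_{\rm an}^{\K}$. For $\im z>0$, the number $1/G_{X_i}(z)$ is a fixed point of $\zeta\mapsto z-\phi_{\alpha_i,\rho_i}(\zeta)$; see \cite{BV}. This map sends the upper half-plane into $\{\im\zeta\ge\im z\}$, so by the Schwarz--Pick lemma it has no other fixed point. Hence $G_{X_i}$ is definable, and by Theorem \ref{thm_def} so is $G_T$.

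Let $E$ be the set of $x\in\r$ at which $-\pi^{-1}\im G_T(x+\i\varepsilon)$ has no finite limit as $\varepsilon\to0^+$. Let $\psi(x)$ be this limit for $x\notin E$, and put $\psi=0$ on $E$. Both $E$ and $\psi$ are definable. By the theorems of Fatou and de la Vall\'ee Poussin, $E$ has Lebesgue measure zero and carries the singular part of the law of $T$, while $\psi$ is the density of the absolutely continuous part. By o-minimality, $E$ is finite and $\{\psi>0\}$ is a finite union of points and intervals. Miller's result gives the expansions \eqref{series}. They show that $\psi$ is analytic in a punctured neighbourhood of each point of $[-\infty,\infty]$. By compactness, it is analytic outside a finite set.
\qed

\vspace{0.25cm}
\noindent
{\bf Proof of Corollary \ref{cor_mellin}:}
By \eqref{series}, for some $a>0$ we have $\psi(x)=\sum_re_rx^r$ on $(0,a]$, with $\sum_r|e_r|a^r<\infty$. The exponents form a discrete subset of $\K$, and they exceed $-1$ because $\psi$ is integrable. Hence
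$$
\int_0^ax^s\psi(x)\,\d x=\sum_r\frac{e_r\,a^{s+r+1}}{s+r+1},
$$
where the integral converges in a half-plane containing the imaginary axis. The right-hand side is meromorphic in $\C$, with simple poles in $\K$. A neighbourhood of $+\infty$ is treated in the same way. The remaining compact interval and the atoms contribute an entire function. Finally, each of $\psi(\pm x)$ is eventually zero or asymptotic to a multiple of a power of $x$. Integrating and comparing with Theorem \ref{thm_tail}(ii) gives the last assertion.
\qed

\vspace{0.25cm}
\noindent
{\bf Proof of Corollary \ref{cor_uniform}:}
The structure $\r_{\rm an,exp}$ is o-minimal \cite{DMM}, and in it $\phi_{\alpha,\rho}(\zeta)$ is definable jointly in $(\alpha,\rho,\zeta)$. The size of the linearization of $P$ is bounded in terms of $n$, $N$ and the degree. For a given size, the formulas which define $E$ and $\psi$ in the two preceding theorems contain the $\alpha_i$, the $\rho_i$ and the coefficients of $H$ as parameters. Consider the union of $E$, the points where $\psi$ is not differentiable, and the boundaries of $\{\psi'>0\}$ and $\{\psi'<0\}$. This set is finite, and it belongs to a definable family indexed by those parameters. In an o-minimal structure, the finite members of a definable family have bounded cardinality \cite[Chapter 3]{vdD}.
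\qed

\end{document}
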